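\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{proof}{\noindent{\bf Proof.}\rm}{\hfill$\blacksquare$\bigskip}

\begin{document}

\title{Counterexamples to the Keszegh--P\'alv\"olgyi Conjecture on Directed Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
In a {\em directed hypergraph} the vertices of each edge are divided into heads and tails. Call it {\em admissible} if whenever two edges share exactly one vertex, this vertex is a head in at least one of them. Keszegh and P\'alv\"olgyi conjectured that an admissible hypergraph is 2-colorable if every edge has more tails than heads. This would extend a classical lemma of Lov\'asz, and it is known for linear hypergraphs, for 3-uniform hypergraphs, and for hypergraphs with one head per edge. We disprove the conjecture by constructing an $r$-uniform counterexample for every $r \ge 1520$. We also show that no constant ratio of tails to heads is sufficient: for every large $r$ there is an admissible $r$-uniform hypergraph that is not 2-colorable and has at most $r^{0.99999}$ heads in each edge. All our examples are derived from one hypergraph on eight vertices, whose properties can be checked by hand.
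\end{abstract}

\section{Introduction}

A hypergraph is {\em 2-colorable} (or has Property B) if its vertices can be colored red and blue so that no edge is monochromatic. A lemma of Lov\'asz~\cite[Problem 13.33]{Lovasz} states that a hypergraph is 2-colorable if no two of its edges share exactly one vertex. The reason is that one can repair a monochromatic edge by recoloring one of its vertices. Any edge that becomes monochromatic as a result must meet the repaired edge in this vertex alone. It is natural to ask which intersections of size one can be tolerated. The current paper concerns a conjectured answer, in which each edge designates some of its vertices as possible locations for such intersections.

Our terminology is as follows. Hypergraphs are finite, and every edge has at least two vertices. A hypergraph is {\em $r$-uniform} if all its edges have size $r$, {\em intersecting} if no two edges are disjoint, and {\em linear} if any two edges share at most one vertex. In a {\em directed hypergraph} each edge is partitioned into {\em heads} and {\em tails}, where either part may be empty. The same vertex may be a head in one edge and a tail in another. We call a directed hypergraph {\em admissible} if for all edges $e,f$ with $e \cap f = \{v\}$, the vertex $v$ is a head in at least one of $e$ and $f$.

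Every hypergraph becomes admissible if all its vertices are made heads, whereas admissibility with no heads at all is the hypothesis of Lov\'asz's lemma. Keszegh and P\'alv\"olgyi proposed that 2-colorability persists as long as the heads are a minority.

\medskip

\noindent {\bf Conjecture} (\cite[Conjecture 5]{Keszegh}){\bf .} {\em An admissible directed hypergraph in which every edge has more tails than heads is 2-colorable.}

\medskip

In~\cite{Keszegh} the hypothesis of the conjecture is called Property S. The inequality has to be strict, as is shown by a cyclically oriented triangle.

\subsection{Our results}

We show that the conjecture is false. For every $r \ge 1520$ there is an $r$-uniform counterexample (Theorem~\ref{thm:explicit}). The smallest of these has 6072 vertices, and each of its edges has 764 tails and 756 heads.

One might hope to save the conjecture by requiring $K$ times as many tails as heads, for some large constant $K$. This does not help. For every sufficiently large $r$ we construct an admissible $r$-uniform hypergraph that is not 2-colorable, in which every edge has at most $r^{0.99999}$ heads (Theorem~\ref{thm:few}).

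One might also try to strengthen admissibility, which says that two edges with a common tail share at least two vertices. Replacing two by any other constant does not help either. There are counterexamples in which the fraction of heads is polynomially small, and two edges with a common tail share $\Omega(\log r)$ vertices (Theorem~\ref{thm:robust}).

All our counterexamples are intersecting.

\subsection{Related work}
\label{sec:related}

We recall the known cases of the conjecture, and the earlier ideas that our proofs use.

{\bf Known cases.} Keszegh~\cite{Keszegh} proved the conjecture for linear hypergraphs and for 3-uniform hypergraphs. He also proved 2-colorability when every edge has a tail and every intersection of size one is a head in {\em both} edges. Szab\'o~\cite{Szabo} proved the conjecture for hypergraphs in which every edge has exactly one head and at least three vertices. In the other direction, Keszegh~\cite{Keszegh} gave admissible hypergraphs with large edges that are not 2-colorable and have equally many heads and tails in each edge. We know of no earlier example in which the tails are a majority.

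{\bf The 1-intersection graph.} A different extension of Lov\'asz's lemma restricts the graph whose vertices are the edges of the hypergraph, two of them being adjacent if they share exactly one vertex. Gy\'arf\'as, Riasanovsky and Sherman-Bennett~\cite{GRS} studied this graph for 3-uniform hypergraphs. Bl\'azsik and Lemons~\cite{BL} proved that every hypergraph for which it is bipartite is 2-colorable.

{\bf Composition.} Substituting one hypergraph for each vertex of another is a standard way of building hypergraphs that are not 2-colorable. See Abbott and Moser~\cite{AM}, and Erd\H{o}s and Lov\'asz~\cite{EL} for intersecting hypergraphs. Keszegh's examples mentioned above arise in this way from a triangle and the hypergraph of majorities. We combine numerical labels along a composition, which resembles the way in which Ambainis~\cite{Ambainis} combines weight schemes for iterated Boolean functions.

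{\bf Lattice paths.} Lemma~\ref{lem:rank} is a form of the Chung--Feller theorem~\cite{CF}, and essentially describes the lexical matchings of Kierstead and Trotter~\cite{KT}. We include its short proof.

\subsection{Our techniques}
\label{sec:techniques}

We first relax the problem. Instead of declaring a vertex $v$ to be a head or a tail of an edge $e$, we give it a real {\em charge} $q(e,v)$, with positive charges playing the role of tails. Admissibility becomes the requirement that the two charges at an intersection of size one have a nonpositive sum. The condition that tails are a majority becomes the requirement that every edge has positive total charge. For a fixed hypergraph these are linear constraints.

There is a simple obstruction to satisfying them. Suppose that one can put nonnegative weights, not all zero, on the intersections of size one, so that each edge receives the same total weight at each of its vertices. Then the weighted sum of the constraints at the intersections contradicts the positivity of the totals. Equal weights do this for the triangle, the Fano plane, and the hypergraph of all $m$-subsets of a $(2m-1)$-set, and so none of these can serve our purpose. In Section~\ref{sec:seed} we give a 4-uniform intersecting hypergraph $S$ on eight vertices that is not 2-colorable, and for which the constraints can be satisfied. Its charges are as large as 190 in absolute value, and their average on each edge is~1.

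It remains to turn this small average into an actual majority of tails. When intersecting hypergraphs are composed, an intersection of size one projects to an intersection of size one at each level. Hence charges from different levels may be added. In Section~\ref{sec:explicit} we compose $S$ with a hypergraph whose charges are evenly spread, so that the number of positive charges depends linearly on the charges in $S$. In Section~\ref{sec:few} we compose $S$ with itself $k$ times. The charge of a random vertex of an edge is then the endpoint of a $k$-step walk with positive drift, and is positive except with exponentially small probability.

\section{Charges and composition}
\label{sec:charges}

For $r \ge 2$, an {\em $r$-system} is an $r$-uniform intersecting hypergraph that is not 2-colorable. A {\em charging} of a hypergraph assigns a real number $q(e,v)$ to every edge $e$ and vertex $v \in e$, in such a way that
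\begin{equation}
\label{eq:charging}
q(e,v) + q(f,v) \le 0 \qquad \mbox{whenever } e \cap f = \{v\}.
\end{equation}
Given a charging, make $v$ a tail of $e$ if $q(e,v) > 0$ and a head of $e$ otherwise. We call this {\em directing by sign}. By~(\ref{eq:charging}), the resulting directed hypergraph is admissible.

The {\em composition} $F \circ G$ of two hypergraphs has vertex set $V(F) \times V(G)$. To form an edge, choose an edge $e$ of $F$ and, separately for each $v \in e$, an edge $g_v$ of $G$, and take
\[
E = \bigcup_{v \in e} \{v\} \times g_v .
\]
The set $E$ determines $e$ and all the $g_v$.

\begin{lemma}
\label{lem:compose}
Let $F$ be an $r$-system with a charging $q_F$, and let $G$ be an $s$-system with a charging $q_G$. Then $F \circ G$ is an $rs$-system, and
\[
q(E,(v,u)) = q_F(e,v) + q_G(g_v,u)
\]
is a charging of it.
\end{lemma}

\begin{proof}
Every edge of $F \circ G$ has $rs$ vertices. Consider any 2-coloring. For each $v \in V(F)$, the copy $\{v\} \times V(G)$ of $G$ contains a monochromatic edge $\{v\} \times g_v$. Give $v$ the color of this edge. In the resulting coloring of $F$ some edge $e$ is monochromatic, and then so is $\bigcup_{v \in e} \{v\} \times g_v$.

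Now let $E$ and $E'$ be edges, formed from $e,(g_v)$ and $e',(g'_v)$ respectively. We have
\[
E \cap E' = \bigcup_{v \in e \cap e'} \{v\} \times (g_v \cap g'_v).
\]
As $F$ and $G$ are intersecting, this union has at least one term, and every term is nonempty. Hence $F \circ G$ is intersecting, and for every $v \in e \cap e'$,
\begin{equation}
\label{eq:intersection}
|E \cap E'| - 1 \ge (|e \cap e'| - 1) + (|g_v \cap g'_v| - 1).
\end{equation}
In particular, if $E \cap E' = \{(v,u)\}$ then $e \cap e' = \{v\}$ and $g_v \cap g'_v = \{u\}$. Adding the inequalities~(\ref{eq:charging}) for $q_F$ and $q_G$ gives~(\ref{eq:charging}) for $q$.
\end{proof}

The next lemma allows us to adjust the size of the edges.

\begin{lemma}
\label{lem:pad}
Suppose that there is an admissible directed $s$-system with at most $h$ heads in each edge. Then for every $p \ge 0$ there is an admissible directed $(s+p)$-system with at most $h+p$ heads in each edge.
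\end{lemma}

\begin{proof}
Let $F$ be the given system, and assume that $p \ge 1$. Put $r = s+p$ and add a set $X$ of $r+p-1$ new vertices. The new hypergraph has two kinds of edges.
\begin{enumerate}
\item The sets $e \cup P$, where $e$ is an edge of $F$ and $P$ is a $p$-subset of $X$. The vertices of $e$ keep their roles, and those of $P$ are heads.
\item The $r$-subsets of $X$, with no heads.
\end{enumerate}
Two edges $e \cup P$ and $e' \cup P'$ of the first kind intersect, because $e$ and $e'$ do. If they share only one vertex then it is the only vertex of $e \cap e'$, so it is a head in one of them. An edge $e \cup P$ meets every $r$-subset of $X$, because $p + r > |X|$, and all common vertices are heads of $e \cup P$. Two $r$-subsets of $X$ share at least $2r - |X| = s+1$ vertices. Thus the new hypergraph is intersecting and admissible.

In any 2-coloring some edge $e$ of $F$ is monochromatic, say red. If $X$ has at least $p$ red vertices then there is a red edge of the first kind. Otherwise $X$ has at least $r$ blue vertices, and there is a blue edge of the second kind.
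\end{proof}

\section{A hypergraph on eight vertices}
\label{sec:seed}

Let $A$, $B$, $C$ be disjoint sets of sizes $3$, $2$, $2$, let $W = A \cup B \cup C$, and let $z$ be an eighth vertex. The {\em shape} of a set records which parts its vertices come from. For example, a set of shape $zaab$ consists of $z$, two vertices of $A$ and one vertex of $B$.

The 35 triples in $W$ have eight possible shapes. We divide them into two classes:
\[
\mbox{{\em special}: } aaa,\ abb,\ acc,\ bcc; \qquad\qquad
\mbox{{\em ordinary}: } aab,\ aac,\ abc,\ bbc.
\]
The hypergraph $S$ has vertex set $W \cup \{z\}$. Its edges are the sets $W \setminus T$ for special triples $T$, and the sets $T \cup \{z\}$ for ordinary triples $T$. Table~\ref{tab:charges} lists the edges by shape. It also defines $q(e,v)$, which depends only on the shape of $e$ and on the part that contains $v$.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|rrrr}
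shape of $T$ & shape of edge & number of edges & $v = z$ & $v \in A$ & $v \in B$ & $v \in C$ \\
\hline
$aaa$ & $bbcc$ & 1  &     &       & $-188$ & $190$  \\
$abb$ & $aacc$ & 3  &     & $92$  &        & $-90$  \\
$acc$ & $aabb$ & 3  &     & $-97$ & $99$   &        \\
$bcc$ & $aaab$ & 2  &     & $-13$ & $43$   &        \\
\hline
$aab$ & $zaab$ & 6  & $0$ & $-92$ & $188$  &        \\
$aac$ & $zaac$ & 6  & $0$ & $97$  &        & $-190$ \\
$abc$ & $zabc$ & 12 & $0$ & $13$  & $-99$  & $90$   \\
$bbc$ & $zbbc$ & 2  & $0$ &       & $-43$  & $90$   \\
\end{tabular}
\caption{The edges of $S$ and the charges $q(e,v)$.}
\label{tab:charges}
\end{table}

\begin{theorem}
\label{thm:seed}
The hypergraph $S$ is a 4-system and $q$ is a charging of $S$. On every edge, the four charges are integers of absolute value at most $190$, they lie in an interval of length $378$, and their sum is $4$.
\end{theorem}

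\begin{proof}
The last sentence is read from Table~\ref{tab:charges}. Row by row, the sums are
\[
\begin{array}{llll}
-376 + 380, \quad & 184 - 180, \quad & -194 + 198, \quad & -39 + 43, \\
-184 + 188, & 194 - 190, & 13 - 99 + 90, \quad & -86 + 90.
\end{array}
\]

\noindent {\bf $S$ is a 4-system.} By construction, $S$ contains exactly one set from each complementary pair of 4-subsets of $W \cup \{z\}$. Hence $S$ is intersecting, and every coloring with four vertices of each color has a monochromatic edge. It remains to show that every set $Y$ of five vertices contains an edge.

Suppose that $z \notin Y$, so that $W \setminus Y$ is a pair. Each of the shapes $aa$, $ab$, $ac$, $bb$, $bc$, $cc$ extends to a special shape. Hence this pair lies in a special triple $T$, and $Y$ contains the edge $W \setminus T$.

Suppose that $z \in Y$. It suffices to find an ordinary triple in the 4-set $U = Y \setminus \{z\}$. If $|U \cap A| \ge 2$ then $U$ contains a triple of shape $aab$ or $aac$, since $U \not\subseteq A$. If $|U \cap A| = 1$ then $U$ meets both $B$ and $C$, and contains a triple of shape $abc$. Otherwise $U = B \cup C$, which contains a triple of shape $bbc$.

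\medskip

\noindent {\bf $q$ is a charging.} Let $e \cap f = \{v\}$. There are three cases.

If both edges contain $z$ then $v = z$, and both charges are 0.

If neither edge contains $z$, then $e = W \setminus T$ and $f = W \setminus T'$ for special triples with $|T \cup T'| = 6$, that is, for disjoint special triples. There are only two possibilities for their shapes. If the shapes are $aaa$ and $bcc$ then $v \in B$, and the two charges sum to $-188 + 43 < 0$. If they are $abb$ and $acc$ then $v \in A$, and the two charges sum to $92 - 97 < 0$.

In the remaining case we may write $e = T \cup \{z\}$ and $f = W \setminus T'$, with $T$ ordinary and $T'$ special. Then $T \setminus \{v\} \subseteq T'$. The shape of the pair $T \setminus \{v\}$ determines the shape of $T'$, and hence that of $f$. The following list covers every ordinary shape and every choice of $v$.
\[
\begin{array}{c|c|c|c|c|r|r}
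T & v \mbox{ in} & T \setminus \{v\} & T' & f & q(e,v) & q(f,v) \\
\hline
aab & A & ab & abb & aacc & -92  & 92   \\
aab & B & aa & aaa & bbcc & 188  & -188 \\
aac & A & ac & acc & aabb & 97   & -97  \\
aac & C & aa & aaa & bbcc & -190 & 190  \\
abc & A & bc & bcc & aaab & 13   & -13  \\
abc & B & ac & acc & aabb & -99  & 99   \\
abc & C & ab & abb & aacc & 90   & -90  \\
bbc & B & bc & bcc & aaab & -43  & 43   \\
bbc & C & bb & abb & aacc & 90   & -90
\end{array}
\]
In each row the two charges sum to 0.
\end{proof}

\section{Counterexamples for every $r \ge 1520$}
\label{sec:explicit}

For $m \ge 2$, let $M_m$ be the hypergraph of all $m$-subsets of a set of size $2m-1$. It is an $m$-system. We need a charging of $M_m$ whose values on each edge are evenly spaced.

\begin{lemma}
\label{lem:rank}
There is a charging of $M_m$ that takes on every edge each of the $m$ values $j - \frac{m-1}{2}$, for $j = 0, \ldots, m-1$, exactly once.
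\end{lemma}

\begin{proof}
Let $n = 2m-1$ and take the vertex set to be $\mathbb{Z}_n$. For an edge $g$, put $x_i = 1$ if $i \in g$ and $x_i = -1$ otherwise, with indices read modulo $n$. For $u \in g$ consider the walk
\[
s_t = x_{u+1} + \cdots + x_{u+t} \qquad (0 \le t \le n-1).
\]
It has $m-1$ steps up and $m-1$ steps down, and so it starts and ends at 0. Let $\rho(g,u)$ be the number of steps up that end at height at least~1. We claim that $\rho(g,u) - \frac{m-1}{2}$ is the required charging.

The function $y(i) = x_1 + \cdots + x_i - i/n$ has period $n$, because the $x_i$ sum to 1 over a period. For $1 \le t \le n-1$ we have $y(u+t) - y(u) = s_t - t/n$. This number is nonzero, and it is positive exactly when $s_t \ge 1$. Hence $y$ takes distinct values on $g$, and $\rho(g,u)$ is the number of $w \in g$ with $y(w) > y(u)$. It follows that $\rho(g,\cdot)$ takes each of the values $0, \ldots, m-1$ once.

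Suppose that $g \cap g' = \{u\}$. Then $g \cup g' = \mathbb{Z}_n$, so the walk defined by $g'$ and $u$ is $(-s_t)$. Thus $\rho(g',u)$ counts the steps down of $(s_t)$ that end at height at most $-1$. A closed walk steps from $j+1$ to $j$ as often as it steps from $j$ to $j+1$. So $\rho(g',u)$ also equals the number of steps up of $(s_t)$ that end at height at most 0. Therefore $\rho(g,u) + \rho(g',u) = m-1$, and the two charges sum to 0.
\end{proof}

\begin{theorem}
\label{thm:explicit}
For every $r \ge 1520$ there is an admissible $r$-uniform intersecting directed hypergraph that is not 2-colorable, in which every edge has more tails than heads. In particular, the Keszegh--P\'alv\"olgyi conjecture is false.
\end{theorem}

\begin{proof}
Write $r = 4m + p$, where $m \ge 380$ is even and $0 \le p \le 7$. Consider $S \circ M_m$, charged as in Lemma~\ref{lem:compose} using the chargings of Theorem~\ref{thm:seed} and Lemma~\ref{lem:rank}, and direct it by sign. This is an admissible $4m$-system.

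Let $E = \bigcup_{v \in e} \{v\} \times g_v$ be one of its edges. The charges on $\{v\} \times g_v$ are
\[
q(e,v) + j - \frac{m-1}{2} \qquad (j = 0, \ldots, m-1).
\]
As $q(e,v)$ and $m/2$ are integers, such a charge is positive exactly when $j \ge m/2 - q(e,v)$. Since $|q(e,v)| \le 190 \le m/2$, this holds for exactly $m/2 + q(e,v)$ values of $j$. Summing over the four vertices of $e$ shows that $E$ has $2m+4$ tails and $2m-4$ heads.

Lemma~\ref{lem:pad} now gives an admissible $r$-system with at most $2m-4+p$ heads in each edge. This is less than $r/2 = 2m + p/2$, because $p \le 7$.
\end{proof}

For $r = 1520$ the example is $S \circ M_{380}$ itself, which has $8 \cdot 759 = 6072$ vertices.

\section{Counterexamples with few heads}
\label{sec:few}

Let $S_1 = S$ and $S_k = S \circ S_{k-1}$. By Lemma~\ref{lem:compose}, $S_k$ is a $4^k$-system, with a charging $q_k$ given by $q_1 = q$ and
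\begin{equation}
\label{eq:recursion}
q_k(E,(v,u)) = q(e,v) + q_{k-1}(g_v,u).
\end{equation}
We shall use Hoeffding's lemma~\cite{Hoeffding}: if a random variable $Z$ has mean $\mu$ and takes values in an interval of length $R$, then $\mathbb{E}[\exp(-\lambda Z)] \le \exp(-\lambda\mu + \lambda^2R^2/8)$ for every real $\lambda$. Throughout this section,
\[
R = 378 \qquad \mbox{and} \qquad \delta = \frac{2}{R^2 \ln 4} > 1.009 \cdot 10^{-5}.
\]

\begin{lemma}
\label{lem:drift}
Let $0 < \eta \le 1$. Every edge $E$ of $S_k$ has at most $4^{k(1 - \eta^2\delta)}$ vertices $x$ with $q_k(E,x) \le (1-\eta)k$.
\end{lemma}

\begin{proof}
Let $\lambda = 4\eta/R^2$ and $\Lambda = 4\exp(-\lambda + \lambda^2R^2/8)$. By Theorem~\ref{thm:seed}, the charge of a uniformly random vertex of an edge $e$ of $S$ has mean 1 and lies in an interval of length $R$. Hence $\sum_{v \in e} \exp(-\lambda q(e,v)) \le \Lambda$. By~(\ref{eq:recursion}) and induction on $k$, every edge $E$ of $S_k$ satisfies
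\[
\sum_{x \in E} \exp(-\lambda q_k(E,x)) \le \Lambda^k .
\]
A vertex of charge at most $(1-\eta)k$ contributes at least $\exp(-\lambda(1-\eta)k)$ to this sum. The number of such vertices is therefore at most
\[
\Lambda^k \exp(\lambda(1-\eta)k) = 4^k \exp\left(k(-\lambda\eta + \lambda^2R^2/8)\right) = 4^k \exp(-2\eta^2k/R^2),
\]
which equals $4^{k(1 - \eta^2\delta)}$.
\end{proof}

\begin{theorem}
\label{thm:few}
For every sufficiently large $r$ there is an admissible $r$-uniform intersecting directed hypergraph that is not 2-colorable, in which every edge has at most $r^{0.99999}$ heads.
\end{theorem}

\begin{proof}
Let $\gamma = 10^{-5}$. Let $k$ be the largest integer with $4^k \le r^{1-\gamma}/2$, so that $4^k > r^{1-\gamma}/8$. For large $r$ we have $k \ge 1$. Write $r = 4^k m + p$ with $0 \le p < 4^k$, and note that $m \ge 2$.

Give $M_m$ the charging that is identically zero, charge $S_k \circ M_m$ as in Lemma~\ref{lem:compose}, and direct it by sign. This is an admissible $4^k m$-system. By Lemma~\ref{lem:drift} with $\eta = 1$, each edge has at most $m4^{k(1-\delta)} \le r4^{-\delta k}$ heads. Lemma~\ref{lem:pad} turns it into an admissible $r$-system in which the number of heads in each edge is at most
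\[
r4^{-\delta k} + p \le 8^{\delta} r^{1 - \delta(1-\gamma)} + \frac{1}{2} r^{1-\gamma}.
\]
Since $\delta(1-\gamma) > \gamma$, this is at most $r^{1-\gamma}$ when $r$ is large.
\end{proof}

If we reserve the role of a tail for vertices of large charge, the same hypergraphs $S_k$ satisfy a stronger form of admissibility.

\begin{theorem}
\label{thm:robust}
For every $k \ge 1$ and $r = 4^k$ there is an $r$-uniform intersecting directed hypergraph that is not 2-colorable and has the following properties.
\begin{enumerate}
\item Every edge has at most $r^{0.999998}$ heads.
\item If some vertex is a tail in each of two edges, then these edges share more than $1 + (\log_2 r)/760$ vertices.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $S_k$, and make $x$ a tail of $E$ exactly when $q_k(E,x) > k/2$. The first property follows from Lemma~\ref{lem:drift} with $\eta = 1/2$, since $\delta/4 > 2 \cdot 10^{-6}$.

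For the second property, we claim that for any two edges $E,E'$ of $S_k$ (possibly equal) and any $x \in E \cap E'$,
\begin{equation}
\label{eq:robust}
q_k(E,x) + q_k(E',x) \le 380\,(|E \cap E'| - 1).
\end{equation}
For $k = 1$ this is~(\ref{eq:charging}) if $|E \cap E'| = 1$, and otherwise it holds because no charge exceeds 190. For $k > 1$, write $x = (v,u)$ and let $E,E'$ be formed from $e,(g_v)$ and $e',(g'_v)$. By~(\ref{eq:recursion}) and induction, the left hand side of~(\ref{eq:robust}) is at most $380(|e \cap e'| - 1) + 380(|g_v \cap g'_v| - 1)$. The claim now follows from~(\ref{eq:intersection}).

If $x$ is a tail in both $E$ and $E'$, then the left hand side of~(\ref{eq:robust}) exceeds $k$. Hence $|E \cap E'| > 1 + k/380 = 1 + (\log_2 r)/760$.
\end{proof}

\section{Discussion}

Theorems~\ref{thm:explicit} and~\ref{thm:few} settle the Keszegh--P\'alv\"olgyi conjecture, as well as every version of it in which the heads are limited to a fixed positive fraction of each edge. We have not tried to optimize the constants 1520 and 0.99999. For $r \le 4$ an edge with more tails than heads has at most one head, and the conjecture holds for $r$-uniform hypergraphs by~\cite{Lovasz,Keszegh,Szabo}. We do not know the smallest $r$ for which it fails.

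Let $h(r)$ be the least $h$ for which some admissible $r$-uniform hypergraph with at most $h$ heads in each edge is not 2-colorable. The conjecture predicted that $h(r) \ge r/2$. Szab\'o's theorem and Theorem~\ref{thm:few} give $2 \le h(r) \le r^{0.99999}$ for large $r$. Our results do not decide whether $h(r)$ tends to infinity.

Finally, an intersecting uniform hypergraph is always 3-colorable: use two colors on one edge and the third color on all remaining vertices. Thus our examples have chromatic number exactly~3. We leave open whether the hypothesis of the conjecture implies 3-colorability, or indeed any constant bound on the chromatic number.

\end{document}
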